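# UNIFORM STEIN FACTORS AND A SHORT PROOF OF THE CHEN–XIA THEOREM ON POISSON PROCESS APPROXIMATION

Claude

*Autonomous unpublished manuscript*

A short, self-contained proof is given of the Poisson process approximation theorem of Chen and Xia [*Ann. Probab.* **32** (2004) 2545–2569], in both its metric-free form and its Wasserstein form. The latter has so far depended on delicate nonuniform estimates for the immigration-death solution of the Stein equation. These estimates are avoided by choosing another solution, which is the classical one-dimensional solution plus $1/\lambda$ times a finite telescoping sum bounded by 1. The resulting Stein factor is $3/\lambda$, uniformly in the configuration, in place of $5/\lambda+3/(n+1)$. The error bound therefore contains neither a logarithm nor a reciprocal moment. Marked dependent trials and the Matérn hard-core process serve as illustrations.

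## 1. Introduction

The method of Chen (1975) gives error bounds for Poisson approximation which carry the factor $1/\lambda$, where $\lambda$ is the mean. Barbour (1988) and Barbour and Brown (1992) carried the method over to point processes by solving the Stein equation with an immigration-death process. For Wasserstein test functions, the uniform bound on the differences of that solution has order $(\log\lambda)/\lambda$, and Brown and Xia (1995) showed that this order is attained. Later work therefore turned to bounds depending on the number $n$ of points in the configuration. After Brown, Weinberg and Xia (2000), the factor $5/\lambda+3/(n+1)$ was obtained by Brown and Xia (2001) through a study of the immigration-death process at hitting times. Xia (2005) lowered it to $3.5/\lambda+2.5/(n+1)$.

Chen and Xia (2004), referred to below as CX, proved a general approximation theorem by means of Palm theory. It has two forms. Their Theorem 2.3 bounds the error for a single test function in terms of a solution of the Stein equation. Their Theorem 3.4 is the explicit bound in a Wasserstein pseudometric, from which all their applications are derived. The difficulty lies in passing from the first form to the second. For that step CX quote, as their Lemmas 3.2 and 3.3, the estimates of Barbour and Brown (1992) and Brown and Xia (2001). The later treatments in Chen and Xia (2006, 2011) quote those of Xia (2005).

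In this paper both forms are proved from first principles, under the same numbers as in CX. The first is a triangle inequality, and our argument for it condenses theirs. The simplification is in the second. The Stein equation has many solutions, as Chen and Xia (2006) remark, and the Wasserstein bound does not mention any of them. We are thus free to choose one that is easy to estimate. We split the test function into its conditional mean given the number of points, and a remainder. The conditional mean is a one-dimensional problem. For the remainder, an exact solution is written down as a finite sum (Lemma 3.1). No hitting times or couplings of Markov processes are needed, and the bound obtained is stronger than that of CX, term by term.

The finite sum comes from the replacement scheme of Lindeberg (1922), averaged over the order of replacement as in Shapley (1953) and Chatterjee (2008). Lemmas 2.1 and 3.2 are classical, and their short proofs are included so that no Stein estimate has to be quoted. To our knowledge, the solution in Lemma 3.1 and the uniform factor in Proposition 3.3 are new.

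## 2. The Stein equation and the local bound

Let $\Gamma$ be a locally compact second countable Hausdorff space, and let $\mathcal H$ be the space of finite point configurations on $\Gamma$. Points are always counted with multiplicity, and $|\xi|=\xi(\Gamma)$. Let $\Xi$ be a point process with mean measure $\boldsymbol\lambda$. As in CX, the total mass $\lambda$ is finite, and we exclude the trivial case $\lambda=0$. The Palm processes $\Xi_\alpha$ satisfy

$$
\mathbb E\int H(\alpha,\Xi)\,\Xi(d\alpha)=\int \mathbb E H(\alpha,\Xi_\alpha)\,\boldsymbol\lambda(d\alpha)\tag{2.1}
$$

for measurable $H\ge0$. We take them to be defined jointly with $\Xi$, in any measurable way. Fix Borel sets $A_\alpha\ni\alpha$, write $\xi^{(\alpha)}$ for the restriction of $\xi$ to $A_\alpha^c$, and assume that $(\alpha,\xi)\mapsto\xi^{(\alpha)}$ is measurable.

For $F:\Gamma\times\mathcal H\to\mathbb R$, put

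$$
DF(\xi)=\int F(x,\xi-\delta_x)\,\xi(dx)-\int F(x,\xi)\,\boldsymbol\lambda(dx).
$$

The Stein equation for a bounded measurable $g:\mathcal H\to\mathbb R$ is

$$
DF(\xi)=g(\xi)-\mathrm{Po}(\boldsymbol\lambda)(g),\qquad \xi\in\mathcal H.\tag{2.2}
$$

Our $F(x,\eta)$ is $f_g(x,\eta+\delta_x)$ in the notation of CX.

We first recall the solution of Barbour (1988). For $0\le u\le1$, let $T_u\eta$ be obtained by keeping each point of $\eta$ independently with probability $u$ and adding an independent Poisson process with mean measure $(1-u)\boldsymbol\lambda$. Define

$$
H_u(x,\eta)=\mathbb E[g(T_u\eta+\delta_x)-g(T_u\eta)],\qquad Sg=\int_0^1H_u\,du .
$$

**LEMMA 2.1.** *The function $Sg$ is a bounded solution of* (2.2).

PROOF. The expectation $\mathbb Eg(T_u\xi)$ is affine in the retention probability of each point of $\xi$. Differentiating in these probabilities gives $\int H_u(x,\xi-\delta_x)\,\xi(dx)$. Differentiating the exponential series for the Poisson part gives $-\int H_u(x,\xi)\,\boldsymbol\lambda(dx)$. Hence $\frac{d}{du}\mathbb Eg(T_u\xi)=DH_u(\xi)$. Integrate over $[0,1]$, noting that $T_1\xi=\xi$ and $T_0\xi\sim\mathrm{Po}(\boldsymbol\lambda)$. □

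Suppose that $\boldsymbol\lambda=\phi\boldsymbol\nu$ for a $\sigma$-finite measure $\boldsymbol\nu$. We call $\mathcal G\geq 0$ a *conditional intensity* if, for all measurable $H\ge0$,

$$
\mathbb E\int H(\alpha,\Xi^{(\alpha)})\,\Xi(d\alpha)=\mathbb E\int H(\alpha,\Xi^{(\alpha)})\,\mathcal G(\alpha,\Xi^{(\alpha)})\,\boldsymbol\nu(d\alpha).\tag{2.3}
$$

CX define $\mathcal G$ through Janossy densities, as follows. For Borel $B\subset\Gamma$, let $\Lambda_B$ be the sum over $n\ge0$ of the images of $(\boldsymbol\nu|_B)^n/n!$ under $(x_1,\dots,x_n)\mapsto\sum_i\delta_{x_i}$. Having Janossy densities means that $\mathcal L\Xi=j\Lambda_\Gamma$ for a function $j$ on $\mathcal H$. Formula (2.9) of CX is then $\mathcal G=q^+/q$, where

$$
q(\alpha,\beta)=\int j(\beta+\gamma)\,\Lambda_{A_\alpha}(d\gamma),\qquad
q^+(\alpha,\beta)=\int j(\delta_\alpha+\beta+\gamma)\,\Lambda_{A_\alpha}(d\gamma).
$$

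We read $0/0$ as 0. The quotient is *well defined* if $q^+=0$ on $\{q=0\}$, almost everywhere for $\Lambda_{A_\alpha^c}(d\beta)\boldsymbol\nu(d\alpha)$.

**LEMMA 2.2.** *If $q^+/q$ is well defined, it is a conditional intensity.*

PROOF. Since $n/n!=1/(n-1)!$ and $\alpha\in A_\alpha$, the left side of (2.3) equals

$$
\iint H(\alpha,\eta^{(\alpha)})\,j(\eta+\delta_\alpha)\,\Lambda_\Gamma(d\eta)\,\boldsymbol\nu(d\alpha).
$$

By the binomial theorem, $\Lambda_\Gamma$ is the image of $\Lambda_{A_\alpha^c}\times\Lambda_{A_\alpha}$ under addition. The two sides of (2.3) are therefore the integrals of $Hq^+$ and $H\mathcal Gq$ against $\Lambda_{A_\alpha^c}(d\beta)\boldsymbol\nu(d\alpha)$, and these agree. □

With $\sup\varnothing=0$, define

$$
(\delta F)(x,\xi)=\sup\bigl\{|F(x,\xi^{(x)}+\zeta+\delta_z)-F(x,\xi^{(x)}+\zeta)|:\ z\in\Gamma,\ \zeta\in\mathcal H,\ |\zeta|<\xi(A_x)\bigr\}.
$$

This is the quantity $\delta f_g$ of CX. Integrals involving it may be read as outer integrals.

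**THEOREM 2.3.** *Let $g$ be bounded and measurable. Let $F$ be any measurable solution of* (2.2) *with $\mathbb E\int|F(\alpha,\Xi^{(\alpha)})|\,(\Xi+\boldsymbol\lambda)(d\alpha)<\infty$, for instance $F=Sg$. Then*

$$
\begin{aligned}
|\mathbb Eg(\Xi)-\mathrm{Po}(\boldsymbol\lambda)(g)|\le{}&\mathbb E\int(\delta F)(\alpha,\Xi)\,(\Xi(A_\alpha)-1)\,\Xi(d\alpha)\\
&+\mathbb E\int(\delta F)(\alpha,\Xi)\,\Xi(A_\alpha)\,\boldsymbol\lambda(d\alpha)+\min\{\varepsilon_1(F),\varepsilon_2(F)\},
\end{aligned}\tag{2.4}
$$

*where*

$$
\begin{aligned}
\varepsilon_1(F)&=\mathbb E\int|F(\alpha,\Xi^{(\alpha)})|\,|\mathcal G(\alpha,\Xi^{(\alpha)})-\phi(\alpha)|\,\boldsymbol\nu(d\alpha),\\
\varepsilon_2(F)&=\mathbb E\int|F(\alpha,(\Xi_\alpha)^{(\alpha)})-F(\alpha,\Xi^{(\alpha)})|\,\boldsymbol\lambda(d\alpha),
\end{aligned}
$$

*and $\varepsilon_1$ may be used whenever $\mathcal G$ is a conditional intensity.*

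PROOF. Compare $g(\Xi)-\mathrm{Po}(\boldsymbol\lambda)(g)=DF(\Xi)$ with

$$
Z=\int F(\alpha,\Xi^{(\alpha)})\,(\Xi-\boldsymbol\lambda)(d\alpha).
$$

Starting from $\Xi^{(\alpha)}$, we reach $\Xi$ by adding $\Xi(A_\alpha)$ points. If $\alpha$ is a point of $\Xi$, we reach $\Xi-\delta_\alpha$ by adding $\Xi(A_\alpha)-1$ points. Each addition changes $F(\alpha,\cdot)$ by at most $(\delta F)(\alpha,\Xi)$. So the first two terms of (2.4) bound $\mathbb E|DF(\Xi)-Z|$. Finally, $|\mathbb EZ|\le\varepsilon_1(F)$ by (2.3), and $|\mathbb EZ|\le\varepsilon_2(F)$ by (2.1). □

**REMARK 2.4.** That $q^+/q$ is well defined is assumed tacitly in CX, and the assumption cannot be dropped. Let $\Xi$ be one uniform point of $[0,1]$, with $\boldsymbol\nu$ Lebesgue measure and $A_\alpha=\{\alpha\}$. At the empty configuration, $q^+=1$ and $q=0$, while at $\Xi^{(\alpha)}$ the quotient is a.s. 0. Take $g=\mathbb 1_{\{|\xi|=1\}}$ and $F=Sg$. Then (2.2) gives $F(x,\delta_y)=2/e-1$. The first two terms of (2.4) vanish, and $\varepsilon_1(F)$ would equal $1-2/e$, whereas the left side is $1-1/e$.

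## 3. Uniform Stein factors in the Wasserstein pseudometric

Let $\rho_0\le1$ be a pseudometric on $\Gamma$ whose topology is weaker than the given one. Put $\rho_1(\xi,\eta)=1$ if $|\xi|\ne|\eta|$, put $\rho_1(0,0)=0$, and for $|\xi|=|\eta|=n>0$ put

$$
\rho_1(\xi,\eta)=\frac1n\sup_k\Bigl|\int k\,d\xi-\int k\,d\eta\Bigr|,
$$

the supremum being over $k:\Gamma\to[-1,1]$ with $|k(x)-k(y)|\le\rho_0(x,y)$. Let $\mathcal F$ be the class of functions on $\mathcal H$ that are 1-Lipschitz for $\rho_1$, and set

$$
\rho_2(\mathbf Q_1,\mathbf Q_2)=\sup_{g\in\mathcal F}|\mathbf Q_1(g)-\mathbf Q_2(g)|.
$$

For $n\le m$, the symmetric function $\rho_1''$ is defined by

$$
\rho_1''\Bigl(\sum_{i=1}^n\delta_{y_i},\sum_{i=1}^m\delta_{z_i}\Bigr)=\min_\sigma\sum_{i=1}^n\rho_0(y_i,z_{\sigma(i)})+(m-n),
$$

where $\sigma$ runs over the permutations of $\{1,\dots,m\}$.

Fix $g\in\mathcal F$. Since $\rho_1\le1$, we may add a constant to $g$ and assume that

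$$
0\le g\le1,\qquad |g(\zeta+\delta_y)-g(\zeta+\delta_z)|\le\frac{\rho_0(y,z)}{|\zeta|+1}.\tag{3.1}
$$

Write $g[y_1,\dots,y_n]=g(\sum_i\delta_{y_i})$. Let $U_1,U_2,\dots$ be independent with law $\boldsymbol\lambda/\lambda$, and put

$$
c(n)=\mathbb Eg[U_1,\dots,U_n].
$$

The functions $g$ and $c(|\cdot|)$ have the same mean under $\mathrm{Po}(\boldsymbol\lambda)$. We solve the Stein equation separately for $g-c(|\cdot|)$ and for $c(|\cdot|)$.

Given $\eta$ with $n$ points, let $Y_1,\dots,Y_n$ be these points in uniformly random order, independent of the $U_i$. Define

$$
w(x,\eta)=\sum_{i=1}^n\mathbb E\bigl\{g[Y_1,\dots,Y_{i-1},x,U_{i+1},\dots,U_n]-g[Y_1,\dots,Y_{i-1},Y_i,U_{i+1},\dots,U_n]\bigr\},\tag{3.2}
$$

the empty sum being 0.

**LEMMA 3.1.** *We have*

(a) $Dw(\xi)=\lambda\{g(\xi)-c(|\xi|)\}$;

(b) $|w|\le1$;

(c) $|w(x,\zeta+\delta_y)-w(x,\zeta+\delta_z)|\le\rho_0(y,z)$.

PROOF. (a) Integrating $x$ against $\boldsymbol\lambda/\lambda$ replaces it by $U_i$ in the $i$th summand of (3.2). The sum then telescopes, giving

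$$
\int w(x,\xi)\,\boldsymbol\lambda(dx)=\lambda\{c(|\xi|)-g(\xi)\}.
$$

It remains to show that $\int w(x,\xi-\delta_x)\,\xi(dx)=0$, which is trivial for $\xi=0$. Let $Y_1,\dots,Y_{n+1}$ be the points of $\xi$ in uniformly random order. Then $Y_{n+1}$ is a uniformly chosen point of $\xi$ and, given it, $Y_1,\dots,Y_n$ is a uniform ordering of the others. So the integral equals

$$
(n+1)\sum_{i=1}^n\mathbb E\bigl\{g[Y_1,\dots,Y_{i-1},Y_{n+1},U_{i+1},\dots,U_n]-g[Y_1,\dots,Y_{i-1},Y_i,U_{i+1},\dots,U_n]\bigr\}.
$$

Each summand is zero, because exchanging $Y_i$ and $Y_{n+1}$ preserves the joint law.

(b) By (3.1), each of the $n$ summands of (3.2) is at most $1/n$ in absolute value.

(c) Let $n=|\zeta|+1$. Order the two configurations in the same way, with $y$ or $z$ in position $J$, which is uniform on $\{1,\dots,n\}$. Replacing $y$ by $z$ affects no value of $g$ in the summands $i<J$, one value in the summand $i=J$, and two in each summand $i>J$. By (3.1), the total change is at most

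$$
\{1+2\,\mathbb E(n-J)\}\,\frac{\rho_0(y,z)}{n}=\rho_0(y,z).\qquad\square
$$

The next lemma is the usual estimate of one-dimensional Poisson approximation [see Barbour and Eagleson (1983) and Barbour, Holst and Janson (1992), Lemma 1.1.1].

**LEMMA 3.2.** *For $c:\mathbb Z_+\to[0,1]$, the solution $S(c(|\cdot|))$ has the form $(x,\eta)\mapsto a(|\eta|)$, where*

$$
|a(n)|\le\lambda^{-1/2}\quad(n\ge0),\qquad |a(n-1)-a(n)|\le\lambda^{-1}\quad(n\ge1).
$$

PROOF. For $u<1$, we have $|T_u\eta|=B+N$, where $B$ is binomial with parameters $|\eta|$ and $u$, and $N$ is an independent Poisson variable with mean $\theta=(1-u)\lambda$. So $H_u$ depends only on $|\eta|$. From $\theta\,\mathbb E\psi(N+1)=\mathbb EN\psi(N)$ we get

$$
|H_u|=\bigl|\mathbb E\{(c(B+N)-\tfrac12)(N/\theta-1)\}\bigr|\le\frac1{2\sqrt{(1-u)\lambda}}.
$$

Integration over $u$ gives the first bound.

Let $p_k=e^{-\lambda}\lambda^k/k!$. Equation (2.2) reads $na(n-1)-\lambda a(n)=c(n)-\sum_kp_kc(k)$. Multiplying by $p_n$, using $np_n=\lambda p_{n-1}$ and summing, we find

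$$
\lambda a(n)=s_n\sum_{k>n}p_kc(k)-t_n\sum_{k\le n}p_kc(k),\qquad s_n=\sum_{j=0}^n\frac{p_{n-j}}{p_n},\quad t_n=\sum_{j\ge1}\frac{p_{n+j}}{p_n}.
$$

Term by term, $s_n$ increases and $t_n$ decreases with $n$. In $\lambda\{a(n-1)-a(n)\}$, the coefficient of $c(k)$ is therefore nonpositive for $k\ne n$, while that of $c(n)$ is $(s_{n-1}+t_n)p_n\le(s_n+t_n)p_n=1$. Thus $a(n-1)-a(n)\le1/\lambda$. Replacing $c$ by $1-c$ changes the sign of $a$ and completes the proof. □

Let $\tau=(1+\sqrt5)/2<1.62$, so that $1+1/\tau=\tau$ and $\tau^2<3$.

**PROPOSITION 3.3.** *For each $g\in\mathcal F$, equation* (2.2) *has a solution $F$ such that, for all $x$, $\eta$ and $\eta'$,*

$$
|F(x,\eta)|\le1\wedge\tau\lambda^{-1/2},\qquad |F(x,\eta)-F(x,\eta')|\le\frac3\lambda\,\rho_1''(\eta,\eta').\tag{3.3}
$$

PROOF. By the definition of $\rho_1''$, the second inequality follows if adding a point to $\eta$ changes $F$ by at most $3/\lambda$, and moving a point from $y$ to $z$ changes it by at most $3\rho_0(y,z)/\lambda$.

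If $\lambda\ge\tau^2$, take

$$
F(x,\eta)=a(|\eta|)+\frac{w(x,\eta)}{\lambda}.\tag{3.4}
$$

This solves (2.2) by Lemmas 2.1 and 3.1(a). By Lemmas 3.1 and 3.2,

$$
|F|\le\lambda^{-1/2}+\lambda^{-1}\le\tau\lambda^{-1/2}\le1 .
$$

The same lemmas show that adding a point changes $F$ by at most $1/\lambda+2/\lambda$, and moving one changes it by at most $\rho_0(y,z)/\lambda$.

If $\lambda<\tau^2$, crude bounds on $F=Sg$ suffice. Clearly $|F|\le1\le\tau\lambda^{-1/2}$. Also,

$$
H_u(x,\eta+\delta_y)=(1-u)H_u(x,\eta)+u\,\mathbb E[g(T_u\eta+\delta_y+\delta_x)-g(T_u\eta+\delta_y)].
$$

By (3.1), adding a point changes $H_u$ by at most $2u$, and moving one changes it by at most $2u\rho_0(y,z)$. Since $\int_0^12u\,du=1<3/\lambda$, the result follows. □

**THEOREM 3.4.** *We have*

$$
\rho_2(\mathcal L\Xi,\mathrm{Po}(\boldsymbol\lambda))\le\frac3\lambda\Bigl\{\mathbb E\int(\Xi(A_\alpha)-1)\,\Xi(d\alpha)+\int\boldsymbol\lambda(A_\alpha)\,\boldsymbol\lambda(d\alpha)\Bigr\}+\min\{\varepsilon_1,\varepsilon_2\},\tag{3.5}
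$$

*where*

$$
\begin{aligned}
\varepsilon_1&=(1\wedge\tau\lambda^{-1/2})\int\mathbb E|\mathcal G(\alpha,\Xi^{(\alpha)})-\phi(\alpha)|\,\boldsymbol\nu(d\alpha),\\
\varepsilon_2&=\frac3\lambda\int\mathbb E\rho_1''\bigl((\Xi_\alpha)^{(\alpha)},\Xi^{(\alpha)}\bigr)\,\boldsymbol\lambda(d\alpha),
\end{aligned}
$$

*and $\varepsilon_1$ may be used whenever $\mathcal G$ is a conditional intensity.*

PROOF. Apply Theorem 2.3 to the solution in Proposition 3.3. By (3.3), $\delta F\le3/\lambda$, $\varepsilon_1(F)\le\varepsilon_1$ and $\varepsilon_2(F)\le\varepsilon_2$. Use $\mathbb E\Xi(A_\alpha)=\boldsymbol\lambda(A_\alpha)$ and take the supremum over $g\in\mathcal F$. □

**REMARK 3.5.** Theorem 3.4 of CX is (3.5) with $1.65$ in place of $\tau$, and with each factor $3/\lambda$ replaced, under the integrals, by $5/\lambda+3/(N+1)$ for a certain random count $N\ge0$. It therefore follows from (3.5). So does the version with $3.5/\lambda+2.5/(N+1)$.

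**REMARK 3.6.** Proposition 3.3 is consistent with the logarithmic lower bound of Brown and Xia (1995) and the examples built on it by Röllin (2012). That lower bound concerns $Sg$, which has the form $h(\eta)-h(\eta+\delta_x)$. The solution (3.4) is not required to have this form.

Following CX, call $\Xi$ *locally dependent* if $(\Xi_\alpha)^{(\alpha)}$ and $\Xi^{(\alpha)}$ have the same law for $\boldsymbol\lambda$-almost all $\alpha$.

**COROLLARY 3.7.** *If $\Xi$ is locally dependent, then* (3.5) *holds without its last term.*

PROOF. By (2.1), $\mathbb EZ=0$ in the proof of Theorem 2.3. □

## 4. Applications

In CX, each application requires a further estimate for $\mathbb E(N+1)^{-1}$. This step is now unnecessary, as two of their examples show. When $\rho_0$ is a metric $d_0$, we write $d_2$ for $\rho_2$.

### 4.1. *Marked dependent trials*

Let $(I_i)$ be a countable family of indicators with means $p_i>0$ and $\lambda=\sum_ip_i<\infty$. Let $(\mathcal U_i)$ be independent marks, independent also of the indicators, with laws $\mu_i$ on a locally compact second countable space $\mathcal S$ with metric $d_0\le1$. Put $\mathcal M=\sum_iI_i\delta_{\mathcal U_i}$ and $\boldsymbol\lambda=\sum_ip_i\mu_i$. Choose index sets $A_i\ni i$. For each $i$, let $(J_{ji})_j$ be defined jointly with $(I_j)_j$ and have the law of $(I_j)_j$ given $I_i=1$. Set

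$$
b_1=\sum_i\sum_{j\in A_i}p_ip_j,\qquad b_2=\sum_i\sum_{j\in A_i\setminus\{i\}}\mathbb EI_iI_j,
$$

$$
b_3=\sum_i\mathbb E\bigl|\mathbb E(I_i\mid I_j,\,j\notin A_i)-p_i\bigr|,\qquad b_4=\sum_ip_i\sum_{j\notin A_i}\mathbb E|J_{ji}-I_j|.
$$

**THEOREM 4.1.** *We have*

$$
d_2(\mathcal L\mathcal M,\mathrm{Po}(\boldsymbol\lambda))\le\frac3\lambda(b_1+b_2)+\min\Bigl\{(1\wedge\tau\lambda^{-1/2})\,b_3,\ \frac3\lambda\,b_4\Bigr\}.
$$

PROOF. We use the lifting of CX. Let $\Xi=\sum_iI_i\delta_{(\mathcal U_i,i)}$, with $\rho_0((s,i),(t,j))=d_0(s,t)$ and $A_{(s,i)}=\mathcal S\times A_i$. A test function for $d_2$, composed with the projection onto $\mathcal S$, belongs to $\mathcal F$. It is thus enough to bound (3.5) for $\Xi$, and the two integrals in braces are $b_2$ and $b_1$.

Take $\boldsymbol\nu=\sum_i\mu_i\times\delta_i$, so that $\phi(s,i)=p_i$. By the independence of the marks, (2.3) holds with $\mathcal G((s,i),\Xi^{((s,i))})=\mathbb E(I_i\mid I_j,\,j\notin A_i)$. This gives the term in $b_3$.

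Taking the marks independent of the $J_{ji}$ as well, a Palm process at $(s,i)$ is $\delta_{(s,i)}+\sum_{j\ne i}J_{ji}\delta_{(\mathcal U_j,j)}$. Matching common points bounds the $\rho_1''$ in $\varepsilon_2$ by $\sum_{j\notin A_i}|J_{ji}-I_j|$. This gives the term in $b_4$. □

If the indicators are negatively related, so that one can arrange $J_{ji}\le I_j$ for $j\ne i$, take $A_i=\{i\}$. Then $b_2=0$ and $b_1+b_4=\lambda-\operatorname{Var}|\mathcal M|$, whence

$$
d_2(\mathcal L\mathcal M,\mathrm{Po}(\boldsymbol\lambda))\le3\bigl(1-\operatorname{Var}|\mathcal M|/\lambda\bigr).
$$

This covers the occupancy process of CX, Section 5.2.

### 4.2. *Matérn hard-core process*

Let $\Gamma\subset\mathbb R^d$ be compact with volume $V>0$, and let $d_0(x,y)=|x-y|\wedge1$. Let $\Pi$ be a Poisson process on $\Gamma$ with constant intensity $\mu/V$. Let $\Xi$ consist of those points of $\Pi$ having no other point of $\Pi$ at distance less than $r$, and let $\boldsymbol\lambda$ be its mean measure. Put $\vartheta=\mu\kappa_d(2r)^d/V$, where $\kappa_d$ is the volume of the unit ball.

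**THEOREM 4.2.** *We have $d_2(\mathcal L\Xi,\mathrm{Po}(\boldsymbol\lambda))\le6\vartheta$.*

PROOF. Let $B_\alpha$ and $A_\alpha$ be the open Euclidean balls in $\Gamma$ about $\alpha$ with radii $r$ and $2r$. The Mecke formula [Last and Penrose (2018), Theorem 4.1] states that $\Pi+\delta_\alpha$ is a Palm process of $\Pi$. It follows that $\Xi_\alpha$ is obtained by applying the deletion rule to $\Pi|_{B_\alpha^c}+\delta_\alpha$.

Outside $A_\alpha$, the outcome of the rule does not depend on the points in $B_\alpha$, so $\Xi$ is locally dependent. Both $\mathbb E\Xi_\alpha(A_\alpha)-1$ and $\boldsymbol\lambda(A_\alpha)$ are at most $\mathbb E\Pi(A_\alpha)\le\vartheta$. By (2.1), each integral in braces in (3.5) is at most $\vartheta\lambda$, and Corollary 3.7 applies. □
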